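\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,bm,mathrsfs}

\newcommand{\sG}{\mathscr G}
\newcommand{\sB}{\mathscr B}
\newcommand{\be}{{\mathbf e}}
\newcommand{\bL}{{\mathbf L}_N}
\newcommand{\tL}{{\widetilde{\mathbf L}}_N}
\newcommand{\bfe}{{\boldsymbol\varepsilon}}
\newcommand{\bfeta}{{\boldsymbol\eta}}
\newcommand{\bone}{{\mathbf 1}}
\newcommand{\SX}{{\mathbb X}}
\newcommand{\SN}{{\mathbb N}}
\newcommand{\tmu}{{\tilde\mu}}
\newcommand{\tg}{{\tilde g}}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\mand}{\quad\mbox{and}\quad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sig}{sign}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of the Lebesgue inequalities]{A short proof of the Lebesgue inequalities for the greedy algorithm in general bases}
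\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two main bounds of Bern\'a, Blasco and Garrig\'os for the Lebesgue constants of the thresholding greedy algorithm, and of their sharpness. By exchanging only part of the coefficients, we reduce the argument to one finite summation by parts, used twice.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\SX$ is a real or complex Banach space with a biorthogonal system $\{\be_n,\be_n^*\}_{n=1}^\infty$. Both sequences are bounded, and the span of $\sB=\{\be_n\}$ is dense. The coefficients $x_n=\be_n^*(x)$ of any $x\in\SX$ then tend to $0$. We put $|x|_\infty=\sup_n|x_n|$ and $\supp x=\{n: x_n\neq0\}$. For a finite set $A\subset\SN$ and unimodular scalars $\bfe=\{\varepsilon_n\}$, let
\[
P_Ax=\sum_{n\in A}x_n\be_n\mand \bone_{\bfe A}=\sum_{n\in A}\varepsilon_n\be_n .
\]

A finite set $\Ga$ is \emph{greedy} for $x$ if $|x_n|\geq|x_k|$ whenever $n\in\Ga$ and $k\notin\Ga$, and $\sG(x,N)$ is the family of such sets with $N$ elements. The \emph{Lebesgue constants} $\bL$ and $\tL$ are the least numbers for which
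\[
\|x-P_\Ga x\|\leq\bL\,\|x-z\|\mand \|x-P_\Ga x\|\leq\tL\,\|x-P_Ax\|
\]
for all $x\in\SX$, $\Ga\in\sG(x,N)$, $|A|\leq N$ and $z\in\operatorname{span}\{\be_n\}_{n\in A}$. They will be compared with the best constants in the following inequalities.

\begin{itemize}
\item Unconditionality: for $|A|\leq N$,
\[
\|x-P_Ax\|\leq k^c_N\,\|x\|.
\]
\item Quasi-greediness: for greedy sets\footnote{The empty set counts as greedy, as is implicit in \cite[Remark 1.1]{BBG} and explicit in \cite{BBL}. This does not affect $g^c_N$, which is at least $1$ in any case: deleting the terms of $\be_1+\dots+\be_m$ one at a time gives $\|\be_1\|\leq (g^c_1)^{m-1}\,m\,\sup_n\|\be_n\|$ for all $m$.} $\La'\subset\La$ of $x$ with $|\La|\leq N$,
\[
\|x-P_\La x\|\leq g^c_N\,\|x\|\mand\|P_{\La\setminus\La'}x\|\leq\tg_N\,\|x\|.
\]
\item Superdemocracy: for $|F|=|E|\leq N$ and all signs $\bfe,\bfeta$,
\[
\|\bone_{\bfe F}\|\leq\tmu_N\,\|\bone_{\bfeta E}\|.
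\]
\item Property (A): if, in addition, $|w|_\infty\leq1$ and $F$, $E$, $\supp w$ are pairwise disjoint,
\[
\|w+\bone_{\bfe F}\|\leq\nu_N\,\|w+\bone_{\bfeta E}\|.
\]
\end{itemize}
The last condition is symmetric in $F$ and $E$, so $\nu_N\geq1$.

The two theorems below are due to Bern\'a, Blasco and Garrig\'os \cite[Theorems 1.4 and 1.5]{BBG}. (Statement numbers refer to the arXiv versions where these are listed.)

\begin{theorem}\label{thA}
Every system as above satisfies
\begin{equation}\label{LA}
\bL\leq k^c_{2N}\,\nu_N\mand\tL\leq g^c_N\,\nu_N,\qquad N\geq1,
\end{equation}
and for some $(\SX,\sB)$ both inequalities are equalities.
\end{theorem}

\begin{theorem}\label{thB}
Every system as above satisfies
\begin{equation}\label{LB}
\bL\leq k^c_{2N}+\tg_N\,\tmu_N\mand\tL\leq g^c_N+\tg_N\,\tmu_N,\qquad N\geq1,
\end{equation}
and for some $(\SX,\sB)$ both inequalities are equalities.
\end{theorem}

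Let us compare our proof with the earlier ones. Estimates of this kind originate with Konyagin and Temlyakov \cite{KT}, whose splitting of $x-P_\Ga x$ we keep. The forerunners of Theorem \ref{thA} are due to Dilworth, Kutzarova, Odell, Schlumprecht and Zs\'ak \cite[Theorem 2]{DKOSZ} and to Albiac and Ansorena \cite[Proposition 2.1]{AA}. Chu \cite{Chu} later gave a direct proof that also covers weak greedy algorithms and lowers the indices in \eqref{LA} to $2N-1$ and $N-1$; we do not pursue these refinements. Analogues of both theorems for approximation by partial sums appear in \cite{BBL}.

The arguments for \eqref{LA} in \cite{AA,BBG,Chu} exchange \emph{all} of $A\setminus\Ga$ for \emph{all} of $\Ga\setminus A$. This requires three separate tools.
\begin{enumerate}
\item The two sets must have the same size. Hence $|A|=N$ is assumed, and the case $|A|<N$ of $\tL$ rests on a perturbation argument \cite[Lemma 2.2]{AA}.
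\item Every coefficient in $A\setminus\Ga$ must be raised to the threshold. This is done by describing the convex hull of the sign vectors \cite[Lemmas 2.5--2.7]{BBG}.
\item The coefficients in $\Ga\setminus A$ must be lowered to the threshold. This is done with a multiplier theorem \cite[Theorem 2.4]{AA}, or with integral formulas for truncations \cite[Lemmas 2.1 and 2.3]{BBG}, \cite[\S2]{Chu}.
\end{enumerate}

We exchange only a \emph{subset} of $A\setminus\Ga$, and match it with the \emph{smallest} coefficients in $\Ga\setminus A$. The unmatched coefficients are then the largest ones, so they join a greedy set that has to be deleted anyway, and they cost nothing. As sizes need no longer agree, (1) disappears. A small coefficient may now be rounded either to zero or to the threshold, with its own sign, so the convex hull of the sign vectors is not needed either. What remains of (2) and (3) is a single finite identity, and it proves both theorems. That identity is classical; our contribution is the partial exchange, which makes it sufficient.

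\section{An elementary lemma}

We set $\sig a=a/|a|$ for $a\neq0$, and $\sig 0=1$.

\begin{lemma}\label{L}
Let $w,y\in\SX$, let $\bfe=\{\sig y_n\}$, and let $E\subset\SN$ be a finite set, listed so that $|y_n|$ is non-increasing.
\begin{enumerate}
\item[(a)] If $|y_n|\leq1$ on $E$, then $\|w+P_Ey\|\leq\|w+\bone_{\bfe F}\|$ for some $F\subset E$.
\item[(b)] If $|y_n|\geq1$ on $E$, then $\|w+\bone_{\bfe E}\|\leq\|w+P_{E\setminus\La}y\|$ for some initial segment $\La$ of $E$, possibly empty.
\end{enumerate}
\end{lemma}

\begin{proof}
For vectors $v_1,\dots,v_d$ and numbers $0=\la_0\leq\la_1\leq\dots\leq\la_{d+1}=1$,
\begin{equation}\label{abel}
w+\sum_{i=1}^d\la_iv_i=\sum_{j=0}^d(\la_{j+1}-\la_j)\Big(w+\sum_{i>j}v_i\Big).
\end{equation}
This is a convex combination, so one of the vectors $w+\sum_{i>j}v_i$ has norm at least that of the left side. For (b), use the vectors $y_n\be_n$, $n\in E$, with the numbers $1/|y_n|$. For (a), use the vectors $\varepsilon_n\be_n$ with the numbers $|y_n|$, running through $E$ backwards.
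\end{proof}

\begin{remark}
Formula \eqref{abel} is Abel's summation. It is used for greedy sums in \cite[Lemma 2.2]{DKKT}, and it underlies \cite[Lemma 2.3]{AA} and the truncation estimates of \cite{BBG}. Part (a) is also known; see for instance \cite[Lemma 3.1]{AAB}.
\end{remark}

\section{Proof of the theorems}

Fix $x\in\SX$, $\Ga\in\sG(x,N)$, $|A|\leq N$ and $z\in\operatorname{span}\{\be_n\}_{n\in A}$. Put $D=A\setminus\Ga$, and list $\Ga\setminus A=\{n_1,\dots,n_m\}$ so that $|x_{n_1}|\geq\dots\geq|x_{n_m}|$. Since $|A|\leq|\Ga|$, we have $|D|\leq m\leq N$. For $0\leq j\leq m$ define
\[
\La_j=\{n_1,\dots,n_j\}\mand r_j=x-P_{A\cup\La_j}x,
\]
so that $x-P_\Ga x=r_m+P_Dx$. Now
\[
r_j=(I-P_{A\cup\La_j})(x-z)=(I-P_{\La_j})(x-P_Ax),
\]
and $\La_j$ is greedy for $x-P_Ax$. Therefore
\begin{equation}\label{rj}
\|r_j\|\leq k^c_{2N}\,\|x-z\|\mand\|r_j\|\leq g^c_N\,\|x-P_Ax\|.
\end{equation}

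If $P_Dx=0$, then $x-P_\Ga x=r_m$, and \eqref{rj} already gives all four estimates. Otherwise $\min_\Ga|x_n|>0$, and after rescaling $x$ and $z$ we may assume that
\[
|x_n|\geq1\ \text{ on }\Ga\mand|x_n|\leq1\ \text{ off }\Ga.
\]
Let $\bfe=\{\sig x_n\}$.

\subsection{Proof of Theorem \ref{thA}}
Lemma \ref{L}(a), with $w=r_m$, gives a set $F\subset D$ for which the first inequality in \eqref{chainA} below holds. Let $E$ consist of the \emph{last} $|F|$ terms of the list $n_1,\dots,n_m$. The sets $F$, $E$ and $\supp r_m$ are pairwise disjoint, and $|r_m|_\infty\leq1$, so the definition of $\nu_N$ applies. Deleting an initial segment from $E$ leaves a set $\{n_{j+1},\dots,n_m\}$. Hence, by Lemma \ref{L}(b), there is $0\leq j\leq m$ such that
\begin{equation}\label{chainA}
\begin{aligned}
\|x-P_\Ga x\|&\leq\|r_m+\bone_{\bfe F}\|\leq\nu_N\,\|r_m+\bone_{\bfe E}\|\\
&\leq\nu_N\,\|r_m+P_{\{n_{j+1},\dots,n_m\}}x\|=\nu_N\,\|r_j\|.
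\end{aligned}
\end{equation}
By \eqref{rj}, both inequalities in \eqref{LA} follow. The case of equality is in \S\ref{ex}.\qed

\subsection{Proof of Theorem \ref{thB}}
We run the same chain with $w=0$. Lemma \ref{L}(a) gives $F\subset D$ with $\|P_Dx\|\leq\|\bone_{\bfe F}\|$. Put $y=x-z$ and $\bfeta=\{\sig y_n\}$, and this time take $E\in\sG(y,|F|)$. Since $y$ agrees with $x$ on $\Ga\setminus A$, it has at least $m\geq|F|$ coefficients of modulus $\geq1$. Thus $|y_n|\geq1$ on $E$. Initial segments of $E$ are greedy for $y$, so Lemma \ref{L}(b) gives a greedy set $\La\subset E$ of $y$ with
\begin{equation}\label{chainB}
\|P_Dx\|\leq\|\bone_{\bfe F}\|\leq\tmu_N\,\|\bone_{\bfeta E}\|\leq\tmu_N\,\|P_{E\setminus\La}y\|\leq\tmu_N\,\tg_N\,\|x-z\|.
\end{equation}
Add to this the bounds \eqref{rj} for $\|r_m\|$, taking $z=P_Ax$ in the case of $\tL$. This proves \eqref{LB}. The case of equality is in \S\ref{ex}.\qed

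\begin{remark}
The passage to a greedy set of $x-z$ in \eqref{chainB} follows \cite[p.~453]{GHO} and \cite[\S3.2]{BBG}.
\end{remark}

\begin{remark}
The only signs that occur in the proof are those of $x$ and $x-z$. For example, if $x_n\geq0$ for all $n$, then $\bfe\equiv\bfeta\equiv1$ when $z=P_Ax$, and we obtain
\[
\|x-P_\Ga x\|\leq(g^c_N+\tg_N\,\mu_N)\,\|x-P_Ax\|.
\]
Here $\mu_N\leq\tmu_N$ is the ordinary democracy constant, defined like $\tmu_N$ but with all signs equal to $1$.
\end{remark}

\section{An example}\label{ex}

For sharpness we use the space of \cite[\S5.2]{BBG}, and check it directly. Let $\SX=\ell^1\oplus c_0$ with norm $\|(a,b)\|=\|a\|_1+\|b\|_\infty$. Let $\sB$ consist of the unit vectors $\mathbf u_n$ of $\ell^1$ and $\mathbf f_n$ of $c_0$.

\begin{proposition}
For this system and every $N\geq1$, both sides of each inequality in \eqref{LA} and \eqref{LB} equal $N+1$.
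\end{proposition}

\begin{proof}
Deleting coordinates does not increase the norm, so $k^c_{2N}$, $g^c_N$ and $\tg_N$ are at most $1$. For $F\neq\emptyset$ we have $1\leq\|\bone_{\bfe F}\|\leq|F|$, so $\tmu_N\leq N$. If $w$ and the nonempty sets $F,E$ are as in the definition of $\nu_N$, then
\[
\|w+\bone_{\bfe F}\|\leq\|w\|+N\leq(1+N)\,\|w+\bone_{\bfeta E}\|,
\]
so $\nu_N\leq N+1$. Thus all four right sides are at most $N+1$.

Now take $x=\sum_{n=1}^N\mathbf u_n+\sum_{n=1}^{N+1}\mathbf f_n$. Removing the greedy sum $\sum_{n=1}^N\mathbf f_n$ leaves a vector of norm $N+1$, whereas removing $\sum_{n=1}^N\mathbf u_n$ leaves one of norm $1$. Hence $\bL\geq\tL\geq N+1$.
\end{proof}

\end{document}
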